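# The sonic–subsonic compactness theorem without compensated compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang and Wang proved that sonic–subsonic approximate solutions of the steady irrotational Euler equations are strongly precompact in every dimension. Their proof rests on the div–curl lemma and on Young measures. We give a one-page, self-contained proof that uses neither and takes no weak limits. The map $u\mapsto u-\rho u$ strictly shortens distances on the closed sonic ball, so the effect of compressibility can be absorbed in an elementary linear estimate. The argument also gives a stability inequality with the optimal exponent.

## 1. The theorem and what is new

In steady irrotational flow, Bernoulli's law gives the density $\rho$ and the sound speed $c$ as functions of the speed $q=|u|$. Write $q_*$ for the critical speed. For polytropic gas ($\gamma>1$),
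$$
\rho=\Big(1-\tfrac{\gamma-1}{2}q^2\Big)^{1/(\gamma-1)},\qquad c^2=1-\tfrac{\gamma-1}{2}q^2,\qquad q_*^2=\tfrac{2}{\gamma+1}.
$$
For isothermal gas, $\rho=\rho_0e^{-q^2/(2q_*^2)}$ and $c=q_*$. A constant factor in $\rho$ does not affect (A.1) or (A.2) below, so we take $\rho_0=1$.

In both cases $\rho(0)=1$, $\rho'=-q\rho/c^2$, and $c\ge q_*$ on $[0,q_*]$. Hence $(q\rho)'=\rho(1-q^2/c^2)$, and
$$
0<(q\rho)'\le\rho\le1\qquad\text{for }0\le q<q_*. \tag{1}
$$
This is the only property of the gas that the proof needs.

**Theorem** (Huang–Wang–Wang [1, Theorem 2.1]). *Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $\rho\in C^1[0,q_*]$ satisfy (1). Suppose that the measurable maps $u^j:\Omega\to\mathbb R^n$ satisfy:*

- **(A.1)** *$|u^j|\le q_*$ a.e.;*
- **(A.2)** *$\operatorname{curl}u^j$ and $\operatorname{div}\big(\rho(|u^j|)u^j\big)$ are precompact in $H^{-1}_{\rm loc}(\Omega)$.*

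*Then a subsequence converges a.e., and in $L^p_{\rm loc}(\Omega)$ for all $1\le p<\infty$, to a map $u$ with $|u|\le q_*$ a.e. Every Young measure generated by a subsequence is a Dirac mass at almost every point.*

### Earlier proofs

Two-dimensional compactness theorems, which also use the momentum equations, are due to Chen, Dafermos, Slemrod and Wang [2] and to Xie and Xin [3]. The simplest proof in all dimensions that I know in the literature is that of [1]. It has four stages:

1. Represent weak limits by a Young measure $\nu$.
2. Apply the div–curl lemma of Murat and Tartar [4, 5] to $u^j\cdot\rho(|u^j|)u^j$.
3. Double the variables and use the strict monotonicity of $a\mapsto\rho(|a|)a$ to show that $\nu\otimes\nu$ is concentrated on the diagonal.
4. Deduce strong convergence from the fact that $\nu$ is a Dirac mass.

The extension to the full Euler system by Chen, Huang and Wang [6] follows the same scheme. The classical monotonicity argument of Leray and Lions [7] can replace the Young measure. It still needs the div–curl lemma, or a Helmholtz decomposition as in [8], to identify the weak limit of a product.

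### What is new

The proof below has none of the four stages. We write the mass equation as
$$
\operatorname{div}u=\operatorname{div}(u-\rho u)+\text{error},
$$
and show by the triangle inequality that a subsequence is Cauchy in $L^2_{\rm loc}$. No weak limit is identified and no potential is constructed.

Beyond calculus and basic integration theory, we use only Plancherel's theorem and Rellich's lemma. Both are already needed inside the standard proof of the div–curl lemma, and we include the short proof of the second.

Section 2 is the whole proof. Section 3 recovers the accompanying statements of [1]. Section 4, which is not needed for the theorem, gives a sharp quantitative form that has no counterpart in [1] or [6].

The ingredients have classical antecedents. Treating compressibility as a source term in the incompressible equations goes back to Janzen and Rayleigh. The absorption step is in the spirit of Cordes's condition and Campanato's near operators [9]. The link between monotone maps and contractions is due to Minty [10]; see [11] for its use in degenerate planar equations. Step 2 splits $\hat v(\xi)$ along and across $\xi$, as the Fourier proof of the div–curl lemma also does.

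## 2. The proof

Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^n)$. With the unitary Fourier transform, the norm of $H^{-1}(\mathbb R^n)$ is given by
$$
\|f\|_{-1}^2=\int\frac{|\hat f(\xi)|^2}{1+|\xi|^2}\,d\xi .
$$
Precompactness of $f^j$ in $H^{-1}_{\rm loc}(\Omega)$ means precompactness of $\phi f^j$ in this norm for each $\phi\in C_c^\infty(\Omega)$. Write $a\wedge b=(a_ib_l-a_lb_i)_{i<l}$ and $\operatorname{curl}v=\nabla\wedge v$.

*Rellich's lemma* says that an $L^2$-bounded sequence supported in a fixed compact set is precompact in $H^{-1}(\mathbb R^n)$. Indeed, the Fourier transforms are uniformly bounded and uniformly Lipschitz, so a subsequence of them converges locally uniformly by Arzelà–Ascoli. The region $|\xi|>R$ contributes only $O(R^{-2})$ to the squared norms.

### Step 1. Velocity minus momentum is a contraction

On the ball $K=\{a\in\mathbb R^n:|a|\le q_*\}$ put
$$
B(a)=a-\rho(|a|)a.
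$$
The Jacobian $DB$ is symmetric. Its eigenvalues are $1-(q\rho)'$ in the radial direction and $1-\rho$ in the tangential directions; they coincide at the origin. By (1), they lie in $[0,1)$ in the interior of $K$.

The open segment between two distinct points $a,b$ of a ball lies in its interior. The mean value inequality therefore gives $|B(a)-B(b)|<|a-b|$, even if both points are sonic.

Consequently, for each $\eta\in(0,q_*)$ there is $\theta\in[0,1)$ such that
$$
|B(a)-B(b)|\le\theta|a-b|+(1-\theta)\eta\qquad(a,b\in K). \tag{2}
$$
To see this, let $\theta$ be the maximum of $|B(a)-B(b)|/|a-b|$ over the compact set of pairs with $|a-b|\ge\eta$. For the remaining pairs, the right side of (2) is at least $|a-b|$.

### Step 2. A linear inequality

For $\xi\in\mathbb R^n$ and $z\in\mathbb C^n$, Lagrange's identity gives
$$
(1+|\xi|^2)|z|^2=|z|^2+|\xi\wedge z|^2+|\xi\cdot z|^2 .
$$
Let $v,w\in L^2(\mathbb R^n;\mathbb R^n)$. Take $z=\hat v(\xi)$, divide by $1+|\xi|^2$, and integrate:
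$$
\|v\|^2=\|v\|_{-1}^2+\|\operatorname{curl}v\|_{-1}^2+\|\operatorname{div}v\|_{-1}^2 .
$$
The same identity for $v-w$ shows that $\|\operatorname{div}(v-w)\|_{-1}\le\|v-w\|$. By the triangle inequality,
$$
\|v\|\le\|v-w\|+E(v,w),\qquad
E(v,w):=\|v\|_{-1}+\|\operatorname{curl}v\|_{-1}+\|\operatorname{div}w\|_{-1}. \tag{3}
$$

### Step 3. Absorption

Put $m^j=\rho(|u^j|)u^j$ and fix a real $\phi\in C_c^\infty(\Omega)$. By (A.1), (A.2) and Rellich's lemma, the three sequences
$$
\phi u^j,\qquad
\operatorname{curl}(\phi u^j)=\phi\operatorname{curl}u^j+\nabla\phi\wedge u^j,\qquad
\operatorname{div}(\phi m^j)=\phi\operatorname{div}m^j+\nabla\phi\cdot m^j
$$
are precompact in $H^{-1}(\mathbb R^n)$. Pass to a subsequence along which all three converge, and set
$$
v=\phi(u^j-u^k),\qquad w=\phi(m^j-m^k).
$$
Then $E(v,w)\to0$ as $j,k\to\infty$. Since $v-w=\phi\,\big(B(u^j)-B(u^k)\big)$, inequalities (3) and (2) give
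$$
\|v\|\le\theta\|v\|+(1-\theta)\eta\|\phi\|+E(v,w).
$$
That is,
$$
\|\phi u^j-\phi u^k\|\le\eta\|\phi\|+\frac{E(v,w)}{1-\theta}.
$$
Let $j,k\to\infty$ and then $\eta\to0$. We find that $(\phi u^j)$ is Cauchy in $L^2$.

Apply this to cutoffs equal to $1$ on compact sets exhausting $\Omega$. A diagonal subsequence converges in $L^2_{\rm loc}(\Omega)$ to some $u$, and a further subsequence converges a.e. By (A.1), $|u|\le q_*$, and dominated convergence gives convergence in $L^p_{\rm loc}$ for all $p<\infty$.

The assertion about Young measures is a restatement. If a subsequence generates $\nu_x$, extract from it one that converges a.e. to some $u$. Dominated convergence gives $\int f\,d\nu_x=f(u(x))$ for a.e. $x$ and all $f$ in a countable dense subset of $C(K)$. Thus $\nu_x=\delta_{u(x)}$ a.e. ∎

## 3. The accompanying statements

**General pressure laws** ([1, Remark 2.2]). Let $p\in C^1(0,\infty)$ with $p'>0$, and put $c^2=p'(\rho)$. Differentiating Bernoulli's law
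$$
\int_1^\rho\frac{p'(s)}{s}\,ds+\frac{q^2}{2}=\text{const}
$$
again gives $\rho'=-q\rho/c^2$. Let $q_*$ be the first sonic speed, so that $q<c$ on $[0,q_*)$. Then $\rho/\rho(0)$ satisfies (1), and the theorem applies.

**Convergence of approximate solutions** ([1, Theorem 2.3 and Remark 2.4]). Along the a.e. convergent subsequence, $Q(u^j)\to Q(u)$ in $L^1$ on bounded subsets of $\Omega$, for every continuous $Q$ on $K$. Hence, if any of
$$
\operatorname{curl}u^j,\qquad \operatorname{div}m^j,\qquad
\operatorname{div}\big(m^j\otimes u^j+p(\rho(|u^j|))I\big)
$$
tends to zero in distributions, then $u$ satisfies the corresponding Euler equation. The weak form of the mass equation with the slip condition,
$$
\int_\Omega m^j\cdot\nabla\psi\,dx=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^n),
$$
passes to the limit for the same reason.

The applications in [1] to obstacles and nozzles use the compactness theorem only through its statement, so the proof above can be substituted there without change.

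## 4. A sharp quantitative form

Making Step 1 explicit turns the proof into an inequality between any two sonic–subsonic fields. Quantitative compactness estimates in the different setting of scalar conservation laws appear in [12].

**Proposition.** *Consider polytropic or isothermal gas, and put $\rho_*=\rho(q_*)$. For measurable $u,\tilde u:\Omega\to K$ and a real nonzero $\phi\in C_c^\infty(\Omega)$, set*
$$
v=\phi(u-\tilde u),\qquad w=\phi\big(\rho(|u|)u-\rho(|\tilde u|)\tilde u\big).
$$
*Then*
$$
\|v\|^2\le\frac{8q_*}{\rho_*}\,\|\phi\|\,E(v,w). \tag{4}
$$
*For $0<s<2$, no estimate $\|v\|^s\le C\,E(v,w)$ holds with $C$ independent of $u$ and $\tilde u$.*

**Proof.** For $y\in K$, the matrix $DB(y)=(1-\rho)I+\rho\,y\otimes y/c^2$ is symmetric with eigenvalues in $[0,1]$. Since $\rho\ge\rho_*$ and $|y|\le q_*\le c$, every unit vector $e$ satisfies
$$
|DB(y)e|^2\le e\cdot DB(y)e
=1-\rho\Big(1-\frac{(y\cdot e)^2}{c^2}\Big)
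\le1-\rho_*\Big(1-\frac{|y\cdot e|}{q_*}\Big).
$$
For distinct $a,b\in K$, write $a-b=\ell e$ with $\ell=|a-b|$, and put $y_t=b+t\ell e$ for $0\le t\le1$. Both $a\cdot e$ and $b\cdot e$ lie in $[-q_*,q_*]$, so $q_*-|y_t\cdot e|\ge\ell\min(t,1-t)$. Therefore
$$
|B(a)-B(b)|^2\le\ell^2\int_0^1|DB(y_t)e|^2\,dt\le\ell^2-\kappa\ell^3,
\qquad \kappa=\frac{\rho_*}{4q_*}.
$$
In particular, $\|v-w\|\le\|v\|$. Using in turn Hölder's inequality, the last display, and (3), we obtain
$$
\kappa\|v\|^3\le\kappa\|\phi\|\int\phi^2|u-\tilde u|^3\,dx
\le\|\phi\|\big(\|v\|^2-\|v-w\|^2\big)
\le2\|\phi\|\,\|v\|\,E(v,w).
$$
This proves (4).

For sharpness, let $0<\delta<q_*/2$ and take
$$
\tilde u=(q_*-\delta)e_1,\qquad u=\tilde u+\delta\sin(Nx_1)\,e_1 .
$$
The function $q\rho(q)$ is smooth on $[0,q_*]$ and its derivative vanishes at $q_*$. Hence $\|\operatorname{div}w\|_{-1}\le\|w\|\le C_1\delta^2$, with $C_1$ independent of $N$ and $\delta$.

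Each component of $v$ and of $\operatorname{curl}v$ is $\sin(Nx_1)$ times a test function independent of $N$, so it tends to zero in $H^{-1}$ as $N\to\infty$. Meanwhile $\|v\|\to\delta\|\phi\|/\sqrt2$. An estimate with exponent $s$ would thus give $\delta^s=O(\delta^2)$ as $\delta\to0$, which forces $s\ge2$. ∎

## References

1. F. Huang, T. Wang, Y. Wang, *On multi-dimensional sonic-subsonic flow*, Acta Math. Sci. Ser. B 31 (2011), 2131–2140; arXiv:1103.0078. Numbering follows the arXiv version.
2. G.-Q. Chen, C. Dafermos, M. Slemrod, D. Wang, *On two-dimensional sonic-subsonic flow*, Comm. Math. Phys. 271 (2007), 635–647.
3. C. Xie, Z. Xin, *Global subsonic and subsonic-sonic flows through infinitely long nozzles*, Indiana Univ. Math. J. 56 (2007), 2991–3023.
4. F. Murat, *Compacité par compensation*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489–507.
5. L. Tartar, *Compensated compactness and applications to partial differential equations*, in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136–212.
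6. G.-Q. Chen, F.-M. Huang, T.-Y. Wang, *Subsonic-sonic limit of approximate solutions to multidimensional steady Euler equations*, Arch. Ration. Mech. Anal. 219 (2016), 719–740; arXiv:1311.3985.
7. J. Leray, J.-L. Lions, *Quelques résultats de Višik sur les problèmes elliptiques non linéaires par les méthodes de Minty–Browder*, Bull. Soc. Math. France 93 (1965), 97–107.
8. M. Waurick, *A functional analytic perspective to the div-curl lemma*, J. Operator Theory 80 (2018), 95–111.
9. S. Campanato, *On the condition of nearness between operators*, Ann. Mat. Pura Appl. 167 (1994), 243–256.
10. G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.
11. X. Lamy, R. Tione, *Hyperbolic regularization effects for degenerate elliptic equations*, arXiv:2601.04753 (2026).
12. C. De Lellis, F. Golse, *A quantitative compactness estimate for scalar conservation laws*, Comm. Pure Appl. Math. 58 (2005), 989–998.
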